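# The isomorphism problem for graded twistings of function algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bichon and Paradis proved that a graded twisting of the function algebra of a finite group determines the cocentral action defining it, provided the centre is cyclic and strong conditions on first and second cohomology hold. We remove the conditions on second cohomology, replace the condition on first cohomology by a sharp one, and allow arbitrary centres when the action is faithful. With no cohomological assumption, we determine explicitly when two twistings are isomorphic in three cases: finite groups with cyclic centre, faithful actions on connected algebraic groups, and twisting groups of prime order. For arbitrary finite groups we give a complete group-theoretic invariant.

## 1. Introduction

The field $k$ is algebraically closed of characteristic zero. The groups $G,G',H$ are linear algebraic groups over $k$, possibly finite.

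### 1.1. Setting

A *grading* of a Hopf algebra $Q$ by a group is a decomposition $Q=\bigoplus Q_g$ into nonzero subcoalgebras with $1\in Q_e$, $Q_gQ_h\subset Q_{gh}$ and $S(Q_g)\subset Q_{g^{-1}}$.

A *datum* (or cocentral action) $\mathcal D=(A,\Gamma,\alpha)$ on $G$ consists of a grading of $A=\mathcal O(G)$ by a finite abelian group $\Gamma$, and an action $\alpha$ of $\Gamma$ by Hopf automorphisms preserving every $A_g$. Equivalently, it is an embedding $\widehat\Gamma\subset Z(G)$ together with an action of $\Gamma$ on $G$ fixing $\widehat\Gamma$ pointwise. We put
$$H=G/\widehat\Gamma,\qquad M=\operatorname{Hom}(H,k^\times).$$
Thus $A_e=\mathcal O(H)$, and $M$ is the $\Gamma$-module of grouplike elements of $A_e$. Primed symbols refer to a second datum $\mathcal D'$.

The *graded twisting* $Q(\mathcal D)$, introduced in [BNY1], is the coalgebra $A$ with product and antipode
$$a\cdot b=a\,\alpha_g(b),\qquad S_Q(a)=\alpha_g^{-1}S(a)\qquad(a\in A_g).$$

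Two data are *equivalent*, written $\mathcal D\sim\mathcal D'$, if there are a group isomorphism $u:\Gamma\to\Gamma'$ and a Hopf isomorphism $f:A\to A'$ with $f(A_g)=A'_{u(g)}$ and $f\alpha_g=\alpha'_{u(g)}f$. Such an $f$ is also an isomorphism $Q(\mathcal D)\to Q(\mathcal D')$. The data are *weakly equivalent* if the induced actions on $H$ and $H'$ are isomorphic along some isomorphism $\Gamma\to\Gamma'$.

### 1.2. Previous results

To my knowledge, the best results are those of Bichon and Paradis [BP]. They take two actions of $\Gamma$ on the same finite group $G$. They assume that $Z(G)$ is cyclic, that $\operatorname{Hom}(H,\widehat\Gamma)=1$, and that one of the following holds:

* $\operatorname{Aut}(H)$ and $\operatorname{Aut}(\widehat\Gamma)$ act trivially on $H^2(H,\widehat\Gamma)$ [BP, Theorem 3.1];
* $\Gamma=\mathbb Z_2$ and $H^2(H,k^\times)$ is cyclic [BP, Theorem 3.3];
* $\Gamma=\mathbb Z_p$ with $p$ prime, and $|H^2(H,k^\times)|$ divides $p$ [BP, Theorem 4.27].

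They conclude that the twistings are isomorphic if and only if the data are equivalent. In the first two cases equivalence also coincides with weak equivalence. They describe the cohomological assumptions as difficult to overcome, and leave open whether isomorphism always implies weak equivalence.

Graded twistings of finite groups are cocentral abelian extensions. Isomorphism criteria for such extensions are known when the universal grading group is cyclic [BP, Theorem 4.18], and for a class with $H$ abelian and $|\Gamma|$ prime [Kr]. Galindo and Mora [GM] classify algebra-split cocentral extensions with $H$ abelian, up to equivalences that fix the kernel and the quotient.

### 1.3. New results

Consider the condition
$$\text{every $\Gamma$-invariant homomorphism } H\to\widehat\Gamma \text{ is trivial.}\tag{R}$$
Equivalently, $M^\Gamma$ has no element of prime order dividing $|\Gamma|$. This is strictly weaker than $\operatorname{Hom}(H,\widehat\Gamma)=1$: let $\mathbb Z_6$ act on $\mathbb Z_2^2$ through an automorphism of order 3.

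**Theorem A.**

1. *Let $\mathcal D,\mathcal D'$ be data on finite groups $G,G'$, with $|\Gamma|=|\Gamma'|$. Suppose that $\mathcal D$ satisfies (R), and that $Z(G)$ is cyclic or $\alpha$ is faithful. Then $Q(\mathcal D)\cong Q(\mathcal D')$ if and only if $\mathcal D\sim\mathcal D'$.*
2. *Every action of $\Gamma$ on a finite group $H$ that violates (R) is induced by two inequivalent data with isomorphic twistings.*

Part 1 contains the isomorphism criterion of all three theorems of [BP] and assumes nothing about $H^2$. The isomorphism $G\cong G'$ is part of its conclusion.

To describe what happens without (R), let $\operatorname{Sym}(\Gamma,M)$ be the group of maps $c:\Gamma\times\Gamma\to M$ such that
$$c(g,h)=c(h,g),\qquad c(gh,l)=c(g,l)\,{}^gc(h,l).\tag{1}$$
The *deformation* $\mathcal D_c$ has the same graded coalgebra as $\mathcal D$, with product and action
$$a*b=c(g,h)^{-1}ab,\qquad \beta_g(b)=c(g,h)\,\alpha_g(b)\qquad(a\in A_g,\ b\in A_h).\tag{2}$$
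We show in Section 3 that this is again a datum.

**Theorem B.** *Let $|\Gamma|=|\Gamma'|$, and assume one of the following:*

* *(a) $G$ and $G'$ are finite with cyclic centres;*
* *(b) $\Gamma$ acts faithfully on $H/Z(H)^\Gamma$;*
* *(c) $G$ is connected and $\alpha$ is faithful.*

*Then $Q(\mathcal D)\cong Q(\mathcal D')$ if and only if $\mathcal D'\sim\mathcal D_c$ for some $c\in\operatorname{Sym}(\Gamma,M)$. In case (a), the data $\mathcal D_c$ fall into at most $|\operatorname{Hom}(H,\widehat\Gamma)^\Gamma|$ equivalence classes.*

Case (a) solves the problem in the setting of [BP] with every cohomological assumption removed.

For prime order $p$ there is exactly one further source of isomorphisms. Let $G_0$ have a central subgroup $\mu_p\times\mu_p$, and let $\nu:G_0\to\mu_p$ be a homomorphism trivial on that subgroup. The associated *flip pair* consists of two data for $\mathbb Z_p$ on $G_0$:

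* $\mathcal F_1$ has central subgroup $\mu_p\times1$, and the generator acts by $x\mapsto x\,(1,\nu(x))$;
* $\mathcal F_2$ has central subgroup $1\times\mu_p$, and the generator acts by $x\mapsto x\,(\nu(x)^{-1},1)$.

**Theorem C.** *Let $|\Gamma|=|\Gamma'|=p$ be prime, with $G,G'$ arbitrary. Then $Q(\mathcal D)\cong Q(\mathcal D')$ if and only if either $\mathcal D'\sim\mathcal D_c$ for some $c$, or $\mathcal D\sim(\mathcal F_1)_c$ and $\mathcal D'\sim(\mathcal F_2)_{c'}$ for some flip pair and some $c,c'$.*

Finally, let $\mathcal D$ be any datum on a finite group $G$. Put $Z=Z(G)$ and $U=\widehat Z$, written additively. Let
$$A[u]=\{a\in A: a(zx)=u(z)a(x)\text{ for all }z\in Z,\ x\in G\}.$$
Let $\Gamma$ act on $U$ by $\alpha_g(A[u])=A[gu]$, and let $\pi:U\to\Gamma$ be restriction to $\widehat\Gamma$. Since $\pi(gu)=\pi(u)$, the formula
$$u\circ v=u+\pi(u)v$$
defines a group $U^\circ$.

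Fix a multiple $n$ of the exponent of $G$. Let $W$ be the group of functions $d:U\to\mu_n$ with $d(0)=1$. It contains $Z$, via evaluation. Form the finite central product
$$E=(G\times W)/\{(z,z^{-1}):z\in Z\}.$$
The group $U^\circ$ acts on the right on $G$ through $\pi$, and on $W$ by $(d\triangleleft u)(v)=d(u\circ v)/d(u)$. The two actions agree on $Z$, so they define an action $\triangleleft$ on $E$.

**Theorem D.** *Let $\mathcal D,\mathcal D'$ be arbitrary data on finite groups, and let $n$ be a common multiple of their exponents. The Hopf isomorphisms $Q(\mathcal D)\to Q(\mathcal D')$ are in bijection with the pairs of group isomorphisms $\phi:U^\circ\to U'^\circ$ and $\Phi:E'\to E$ such that*
$$\Phi(d)=d\phi\quad(d\in W'),\qquad \Phi(x\triangleleft\phi(u))=\Phi(x)\triangleleft u\quad(x\in E',\ u\in U).$$
*Here $d\phi$ denotes composition. In particular, if the twistings are isomorphic, then $G$ and $G'$ are isoclinic.*

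Section 8 gives applications and answers the question of [BP] on weak equivalence in the negative.

The proofs use the universal grading [GN, Mü] and Hall's notion of isoclinism [Ha]. The structure $(U,+,\circ)$ is a brace, and the arithmetic in Step 1 of Section 5 is familiar from Rump's classification of cyclic braces [Ru].

## 2. Preliminaries

Every grading satisfies $Q_gQ_h=Q_{gh}$, as in [BNY2]. Indeed, choose $b\in Q_{h^{-1}}$ with $\varepsilon(b)=1$ and write $a=(ab_{(1)})S(b_{(2)})$ for $a\in Q_{gh}$. In particular, $xQ_g=0$ implies $x=0$. We use this cancellation freely.

**Lemma 2.1.** *Let $A$ be a commutative graded Hopf algebra. Every $A_e$-linear coalgebra map $f:A_g\to A_h$ is multiplication by a unique grouplike element of $A_{hg^{-1}}$.*

*Proof.* Write $1=\sum x_iy_i$ with $x_i\in A_{g^{-1}}$ and $y_i\in A_g$, and put $w=\sum x_if(y_i)$. For $a\in A_g$ we have $wa=\sum(ax_i)f(y_i)=f(a)$. Since $f$ is a coalgebra map, $\varepsilon(w)=1$ and $(\Delta w-w\otimes w)\Delta(y_i)=0$. Multiplying by $\Delta(x_i)$ and summing gives $\Delta w=w\otimes w$. Uniqueness follows by cancellation. ∎

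**Lemma 2.2.** *Let $Q=\bigoplus_{g\in\Gamma}Q_g=\bigoplus_{s\in\Gamma'}Q^s$ be two gradings by finite groups, and put $Q_g^s=Q_g\cap Q^s$. The nonzero $Q_g^s$ form a grading by a subgroup $\Lambda\subset\Gamma\times\Gamma'$ that surjects onto both factors.*

*Proof.* Let $\varepsilon^s$ be the functional equal to $\varepsilon$ on $Q^s$ and to zero on the other $Q^t$. The projection onto $Q^s$ is $a\mapsto a_{(1)}\varepsilon^s(a_{(2)})$, which preserves every subcoalgebra. Hence $Q=\bigoplus Q_g^s$. Each nonzero $Q_g^s$ is a subcoalgebra, so it contains an element of counit 1. Products of such elements are nonzero, so $\Lambda$ is closed under multiplication. ∎

Call an isomorphism between $Q(\mathcal D)$ and $Q(\mathcal D')$ *graded* if it carries each $A_g$ onto some $A'_s$.

**Lemma 2.3.** *Let $G,G'$ be finite. The spaces $A[u]$ form a grading of $Q(\mathcal D)$ by $U^\circ$. Every Hopf isomorphism $F:Q(\mathcal D)\to Q(\mathcal D')$ satisfies $F(A[u])=A'[\phi(u)]$ for some isomorphism $\phi:U^\circ\to U'^\circ$. It is graded if and only if $F(A_e)=A'_e$.*

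*Proof.* The first assertion follows from the formulas for the product and antipode.

For a simple subcoalgebra $C$, the same formulas give $C\cdot S_Q(C)=C\,S(C)$. This is the coefficient space of $V\otimes V^*$, where $V$ is the irreducible representation corresponding to $C$. An element of $G$ is central exactly when it acts by a scalar on every such $V$. So these spaces lie in $A[0]=\mathcal O(G/Z)$ and separate the points of $G/Z$. They therefore generate $A[0]$, and $F(A[0])=A'[0]$.

Two simple subcoalgebras $C_1,C_2$ lie in the same $A[u]$ exactly when $C_1\cdot S_Q(C_2)\subset A[0]$. Hence $F$ carries components to components, and the resulting bijection $\phi$ is multiplicative.

Finally, $\pi$ is a homomorphism on $U^\circ$, and $A_g=\bigoplus_{\pi(u)=g}A[u]$. So $F$ is graded if and only if $\phi(\ker\pi)=\ker\pi'$. ∎

**Remark 2.4.** The group $U^\circ$ need not be isomorphic to $U$. If $\mathbb Z_2$ acts on $G=\mathbb Z_4$ by inversion, then $U^\circ\cong\mathbb Z_2^2$. Thus [BP, Lemma 2.8], which asserts that twisting preserves the universal cocentral map, needs an extra hypothesis. That lemma enters the proofs of the three theorems quoted in Section 1.2. We use no result of [BP], so Theorem A also gives an independent proof of their criterion.

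## 3. Graded isomorphisms

For a 1-cocycle $d\in Z^1(\Gamma,M)$, put
$$\delta d(g,h)=\frac{d(g)d(h)}{d(gh)}=\frac{d(h)}{{}^gd(h)}.$$
The first expression is symmetric, and the second is a 1-cocycle in $g$. So $\delta d\in\operatorname{Sym}(\Gamma,M)$. Define
$$K(\Gamma,M)=\operatorname{Sym}(\Gamma,M)/\delta Z^1(\Gamma,M).$$

**Proposition 3.1.** *Let $\mathcal D$ be any datum.*

1. *Each $\mathcal D_c$ is a datum, inducing the same action on the same group $H$, and $Q(\mathcal D_c)=Q(\mathcal D)$.*
2. *A graded isomorphism $Q(\mathcal D')\to Q(\mathcal D)$ exists if and only if $\mathcal D'\sim\mathcal D_c$ for some $c$.*
3. *There is an equivalence $\mathcal D\to\mathcal D_c$ that is the identity on $\Gamma$ and on $A_e$ if and only if $c\in\delta Z^1(\Gamma,M)$.*

*Since $(\mathcal D_c)_{c'}=\mathcal D_{cc'}$, the equivalence class of $\mathcal D_c$ depends only on the class of $c$ in $K(\Gamma,M)$.*

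*Proof.* (1) The identities (1) give $c(e,h)=1$ and
$$c(g,h)c(gh,l)=c(g,h)c(g,l)\,{}^gc(h,l).\tag{3}$$
The left side is symmetric in $g,h$, and the right side is symmetric in $h,l$. So this expression is symmetric in all three variables, which shows that $*$ is associative.

The product $*$ is commutative and unital. It is a coalgebra map because the values of $c$ are grouplike. An antipode is given on $A_g$ by $a\mapsto c(g,g^{-1})S(a)$. The algebra $(A,*)$ is a finite module over $\mathcal O(H)$, so it is finitely generated. It is therefore $\mathcal O(G_c)$ for a linear algebraic group $G_c$.

Each $\beta_g$ is a coalgebra automorphism, and $\beta_g\beta_h=\beta_{gh}$ by (1). Multiplicativity of $\beta_g$ on $A_h\times A_l$ amounts to
$$c(h,l)c(hl,g)=c(g,h)c(g,l)\,{}^gc(h,l),$$
which follows from the symmetry of (3). Finally, $a*\beta_g(b)=a\alpha_g(b)$ for $a\in A_g$, so the twistings coincide.

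(2) Sufficiency follows from part 1. Conversely, transport the commutative product and the action of $\mathcal D'$ along a graded isomorphism. We obtain a datum equivalent to $\mathcal D'$ on the graded coalgebra $A$, with product $*$ and action $\beta$ satisfying
$$a*\beta_g(b)=a\,\alpha_g(b)\qquad(a\in A_g,\ b\in A).\tag{4}$$
Taking $g=e$ and using commutativity, we see that $a*b=ab$ whenever one factor lies in $A_e$. Taking $b\in A_e$ in (4) and cancelling gives $\beta_g=\alpha_g$ on $A_e$.

Hence $\beta_g\alpha_g^{-1}$ is an $A_e$-linear coalgebra automorphism of each $A_h$. By Lemma 2.1 it is multiplication by some $c(g,h)\in M$. Together with (4), this gives both formulas in (2). Commutativity of $*$ makes $c$ symmetric, and $\beta_g\beta_h=\beta_{gh}$ gives the second identity in (1).

(3) By Lemma 2.1, such an equivalence must multiply each $A_g$ by some $d(g)\in M$. A map of this form is multiplicative exactly when $c(g,h)=d(g)d(h)/d(gh)$. It is equivariant exactly when $c(g,h)=d(h)/{}^gd(h)$. Together these conditions say that $d\in Z^1(\Gamma,M)$ and $c=\delta d$. ∎

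**Proposition 3.2.** *Write $M$ additively.*

1. *Let $\Gamma=\langle g\rangle$ have order $m$, and let $M_0$ be the kernel of $1+g+\dots+g^{m-1}$ on $M$. Then $c\mapsto c(g,g)$ induces isomorphisms*
$$\operatorname{Sym}(\Gamma,M)\cong M_0,\qquad K(\Gamma,M)\cong M_0/(1-g)M_0.$$
*If $M$ is finite, then $|K(\Gamma,M)|$ is the order of the $m$-torsion subgroup of $M^\Gamma$.*
2. *Let $M$ be finite and $\Gamma$ any finite abelian group. Then $K(\Gamma,M)=0$ if and only if $M^\Gamma$ has no element of prime order dividing $|\Gamma|$.*

*Proof.* (1) Put $[r]=1+g+\dots+g^{r-1}$. The 1-cocycles are the maps $d(g^r)=[r]\chi$ with $\chi\in M_0$. Applying this in each variable, the elements of $\operatorname{Sym}(\Gamma,M)$ are the maps $c(g^r,g^s)=[r][s]\chi$ with $\chi\in M_0$. Also $\delta d(g,g)=(1-g)d(g)$. This gives both isomorphisms.

If $M$ is finite, the kernel and cokernel of $1-g$ on $M_0$ have the same order. The kernel is the $m$-torsion subgroup of $M^\Gamma$.

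(2) The ring $\mathbb Z\Gamma$ acts on $K=K(\Gamma,M)$ through its action on $M$. For $c\in\operatorname{Sym}(\Gamma,M)$, expanding $c(gl,h)=c(lg,h)$ gives
$$(1-l)c(g,h)=(1-g)c(h,l).$$
Thus $(1-l)c=\delta(c(-,l))$, and $\Gamma$ acts trivially on $K$.

If $g$ has order $r$, then $(1+g+\dots+g^{r-1})c(g,h)=c(e,h)=0$. So $\sum_{l\in\Gamma}l$ annihilates $c$, and $|\Gamma|K=0$.

Suppose $K\ne0$, and choose a maximal ideal $\mathfrak m\supset\operatorname{Ann}K$. It contains every $1-l$, some prime $p$ dividing $|\Gamma|$, and $\operatorname{Ann}M$. Since $M$ has finite length, $\mathfrak m$ is an associated prime of $M$. It therefore annihilates a nonzero element, which is invariant and has order $p$.

Conversely, suppose $M^\Gamma$ has an element of prime order $p$ dividing $|\Gamma|$. Write $\Gamma=\Gamma_1\times\Gamma_2$ with $\Gamma_1$ cyclic of order divisible by $p$. By part 1 there is a $c$ with nonzero class in $K(\Gamma_1,M^{\Gamma_2})$. Inflate it to $\tilde c\in\operatorname{Sym}(\Gamma,M)$.

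If $\tilde c=\delta d$, then $(1-l)d(h)=\tilde c(l,h)=0$ for all $l\in\Gamma_2$. So $d$ takes values in $M^{\Gamma_2}$ and $c=\delta(d|_{\Gamma_1})$, a contradiction. Hence $K\neq0$. ∎

## 4. Recovering the grading

**Lemma 4.1.** *Let $Q=Q(\mathcal D)$, with $Q_g=A_g$. Let $Q=\bigoplus Q^s$ be a second grading, by a finite abelian group, such that $Q^e$ is commutative.*

1. *Every $\alpha_g$ preserves every $Q_e^s$.*
2. *If $Q_g^e\ne0$, then $\alpha_g$ is the identity on $Q_e^e$, and $g$ acts trivially on $H/Z(H)^\Gamma$.*

*Proof.* Commutativity of $A$ gives
$$a\cdot b=\alpha_g(b)\cdot a\qquad(a\in A_g,\ b\in A_e).\tag{5}$$
Choose $t$ and $a\in Q_g^t$ with $\varepsilon(a)=1$. Then
$$\alpha_g(b)=a_{(1)}\cdot b\cdot S_Q(a_{(2)})\qquad(b\in A_e).$$
This proves part 1, since the second grading group is abelian. If we can take $t=e$, then commutativity of $Q^e$ shows that $\alpha_g$ fixes $Q_e^e$ pointwise.

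The nonzero $Q_e^s$ form a grading of $\mathcal O(H)$. It corresponds to a finite central subgroup $C\subset H$, with $Q_e^e=\mathcal O(H/C)$. By part 1, $C\subset Z(H)^\Gamma$. An element acting trivially on $H/C$ therefore acts trivially on $H/Z(H)^\Gamma$. ∎

**Lemma 4.2.** *Assume (R). If $g$ acts trivially on $H/Z(H)^\Gamma$, then $\alpha_g=\mathrm{id}$.*

*Proof.* On $H$ write $g(x)=x\zeta(x)$, where $\zeta:H\to Z(H)^\Gamma$ is a homomorphism. Since $\Gamma$ is abelian, $\zeta(h(x))=h(\zeta(x))=\zeta(x)$ for all $h\in\Gamma$. Also $g^j(x)=x\zeta(x)^j$.

The image of $\zeta$ is thus an abelian algebraic group of exponent dividing $|\Gamma|$, so it is finite. If it were nontrivial, it would admit a nontrivial homomorphism to $\widehat\Gamma$, contradicting (R). Hence $g$ acts trivially on $H$.

Now $x\mapsto x^{-1}g(x)$ on $G$ induces a $\Gamma$-invariant homomorphism $H\to\widehat\Gamma$. It is trivial by (R). ∎

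**Lemma 4.3.** *If $\Gamma$ acts faithfully on $H/Z(H)^\Gamma$ and $|\Gamma'|\le|\Gamma|$, then every isomorphism $Q(\mathcal D)\cong Q(\mathcal D')$ is graded.*

*Proof.* Identify the two Hopf algebras and let $\Lambda$ be as in Lemma 2.2. By Lemma 4.1, the surjection $\Lambda\to\Gamma'$ is injective. Since $|\Gamma'|\le|\Gamma|$, the surjection $\Lambda\to\Gamma$ is bijective too. So $\Lambda$ is the graph of an isomorphism. ∎

**Proof of Theorem B(b) and (c).** Case (b) follows from Lemma 4.3 and Proposition 3.1. In case (c), $H$ is connected, so (R) holds. Lemma 4.2 then reduces (c) to (b). ∎

**Proof of Theorem A.** (1) We claim that every isomorphism of the twistings is graded. If $\alpha$ is faithful, this follows from Lemmas 4.2 and 4.3.

If $Z(G)$ is cyclic, identify $U^\circ$ with $U'^\circ$ by Lemma 2.3. By Lemmas 4.1 and 4.2, $\ker\pi'$ lies in $N_0=\pi^{-1}(\ker\alpha)$, and so does $\ker\pi$. The operations $+$ and $\circ$ agree on $N_0$, so $N_0$ is a cyclic subgroup of $U^\circ$. The two kernels have the same order and are therefore equal. This proves the claim.

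By Proposition 3.1, $\mathcal D'\sim\mathcal D_c$ for some $c$. By (R) and Proposition 3.2, $K(\Gamma,M)$ is trivial. Hence $\mathcal D_c\sim\mathcal D$.

(2) Let $\mathcal D$ be the datum on $H\times\widehat\Gamma$ given by the action on the first factor, so that $A=\mathcal O(H)\otimes k\Gamma$. By Proposition 3.2 we can choose $c$ with nontrivial class in $K(\Gamma,M)$. Then $Q(\mathcal D_c)=Q(\mathcal D)$.

Suppose $\mathcal D_c\sim\mathcal D$. Then $\mathcal D_c$ has invariant grouplike elements $y_g$ of degree $g$ with $y_g*y_h=y_{gh}$. The map $b\otimes g\mapsto b*y_g$ is an equivalence $\mathcal D\to\mathcal D_c$ that is the identity on $\Gamma$ and on $A_e$. This contradicts Proposition 3.1(3). ∎

The *faithful reduction* of a datum is obtained by replacing $\Gamma$ with $\Gamma/\ker\alpha$ and coarsening the grading. It has the same twisting.

**Corollary 4.4.** *Suppose $G$ has no nontrivial character, for instance because it is finite and perfect, or connected and semisimple. Let $\mathcal D'$ be any datum. Then $Q(\mathcal D)\cong Q(\mathcal D')$ if and only if the faithful reductions are equivalent.*

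*Proof.* Sufficiency is clear. If the twistings are isomorphic, then $G'$ has no nontrivial character either, since characters are the grouplike elements of the coalgebra. Both reductions therefore have trivial $M$ and satisfy (R). By symmetry we may assume $|\Gamma'|\le|\Gamma|$ after reduction. Now apply Lemmas 4.2 and 4.3 and Proposition 3.1(2). ∎

## 5. Cyclic centres: proof of Theorem B(a)

Here ungraded isomorphisms can occur. We show that each can be corrected to a graded one. Propositions 3.1 and 3.2(1) then give the theorem, including the bound on the number of classes.

Put $m=|\Gamma|=|\Gamma'|$. Identify the twistings with a single Hopf algebra $Q$, and identify $U^\circ=U'^\circ$ by Lemma 2.3. The subgroups $N=\ker\pi$ and $N'=\ker\pi'$ are cyclic and normal, and have the same order. Suppose $N\ne N'$. By Lemma 2.3, it suffices to find a Hopf automorphism of $Q$ exchanging $A_e$ and $A'_e$.

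Write $(U,+)=\mathbb Z/n$, where in this section $n=|Z|$. Then $N=mU$.

**Step 1: only the prime 2 matters.** For a prime $p$, the additive Sylow subgroup $U_p$ is $\Gamma$-stable, so it is also a Sylow subgroup of $U^\circ$. It contains the Sylow subgroups $N_p$ and $N'_p$, because they are normal in $U^\circ$.

Suppose $N_p\ne N'_p$. Since these have the same order, $p$ divides $m$ and $(U_p,\circ)$ is not cyclic. Let $x$ generate $(U_p,+)$, and let $\pi(x)$ act on $U_p$ as multiplication by an integer $\rho$. Since $\pi(\rho x)=\pi(x)$, we have $\rho\equiv1$ modulo the $p$-part of $m$.

The $j$-th power of $x$ in $U^\circ$ is $(1+\rho+\dots+\rho^{j-1})x$. If $p$ is odd or $\rho\equiv1\pmod4$, this coefficient has the same $p$-adic valuation as $j$. Then $x$ would generate $(U_p,\circ)$, which is impossible. Hence
$$p=2,\qquad 4\mid n,\qquad \rho\equiv3\pmod4,\qquad m\equiv2\pmod4.$$
Thus $N_2$ and $N_2'$ are distinct subgroups of index 2 in $(U_2,\circ)$, and the odd parts of $N$ and $N'$ agree. It follows that $N\cap N'$ has index 2 in both $N$ and $N'$, and equals $2mU$.

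**Step 2: a grouplike element.** Let $g=\pi(x)$ be the involution of $\Gamma$, and put $\sigma=\alpha_g$. Put
$$B=A_e\cap A'_e=\bigoplus_{u\in2mU}A[u].$$
Any element of $N'_2\setminus N_2$ maps to $g$ under $\pi$. So $\sigma$ fixes $B$ pointwise, by Lemma 4.1(2).

Apply Lemma 2.1 to the grading of $A$ by $U/2mU$, whose identity component is $B$. We get a grouplike element $w$ such that
$$\sigma(a)=wa\qquad(a\in A[1]).$$
Let $\omega\in U$ be the degree of $w$. Then $g$ acts on $U$ as multiplication by $1+\omega$. Hence $\omega\in N$ and $\omega\equiv\rho-1\equiv2\pmod4$. In particular $\omega\notin2mU$, so
$$A_e=B\oplus Bw,\qquad w^2\in B.$$
From $\sigma^2=\mathrm{id}$ we get $\sigma(w)=w^{-1}$. Since $\sigma$ fixes $w^2$, we have $w^4=1$. Thus $\omega\in N_2\setminus N'_2$.

For $h\in\Gamma$, write $\alpha_h(A[1])=A[j]=A[1]^j$ with $j\ge1$. Comparing $\sigma\alpha_h$ and $\alpha_h\sigma$ on $A[1]$ gives $\alpha_h(w)=w^j$. So $\Gamma$ preserves $\langle w\rangle$, and its elements of odd order fix $w$.

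Let $\epsilon:U^\circ\to\mathbb Z/2$ be $\pi$ followed by the surjection $\Gamma\to\mathbb Z/2$. Put $z=w^2$. By (5), $z$ is central in $Q$ and
$$a\cdot w=z^{\epsilon(u)}\cdot w\cdot a\qquad(a\in A[u]).\tag{6}$$

**Step 3: the automorphism.** The hypotheses are symmetric, so $\mathcal D'$ likewise yields $w',\omega',z',\epsilon'$. We have
$$\epsilon(\omega)=\epsilon'(\omega')=0,\qquad \epsilon(\omega')=\epsilon'(\omega)=1.$$
From now on all products are taken in $Q$. Equation (6) and its analogue give $w'w=zww'$ and $ww'=z'w'w$. Since $z^2=1$, it follows that $z=z'$.

The map $(\epsilon,\epsilon')$ grades $Q$ by $(\mathbb Z/2)^2$. Let $R$ be the identity component. It is a Hopf subalgebra containing $B$, and it commutes with $w$ and $w'$ by (6). Moreover
$$Q=R\oplus Rw\oplus Rw'\oplus Rww',\qquad w^2=w'^2=z,\qquad w'w=zww'.$$
These relations determine the product, and they are symmetric in $w,w'$ because $z^2=1$. So there is an algebra automorphism fixing $R$ and exchanging $w$ with $w'$. It is a Hopf automorphism because both elements are grouplike. It exchanges $A_e=B\oplus Bw$ with $A'_e=B\oplus Bw'$. ∎

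## 6. Prime order: proof of Theorem C

Given a flip pair, write $\mathcal O(G_0)=\bigoplus P_{r,s}$ for the weight decomposition under $\mu_p\times\mu_p$. For $a\in P_{r,s}$ and $b\in P_{r',s'}$, the two twisted products are
$$a\cdot_1b=\nu^{rs'}ab,\qquad a\cdot_2b=\nu^{-r's}ab.$$
The map $a\mapsto\nu^{-rs}a$ is a coalgebra automorphism carrying $\cdot_1$ to $\cdot_2$. Thus $Q(\mathcal F_1)\cong Q(\mathcal F_2)$ by a map preserving each $P_{r,s}$. Together with Proposition 3.1, this proves sufficiency.

Conversely, identify the two twistings with $Q$, and identify $\Gamma$ and $\Gamma'$ with $\mathbb Z/p$. The group $\Lambda$ of Lemma 2.2 is either the graph of an isomorphism or all of $(\mathbb Z/p)^2$. In the first case Proposition 3.1 gives $\mathcal D'\sim\mathcal D_c$.

In the second case, $Q_r^s=Q_r^0\cdot Q_0^s$. So the commutative subalgebras $Q_0$ and $Q^0$ generate $Q$, and their intersection $L=Q_0^0$ is central.

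By Lemma 4.1, $\alpha_1$ fixes $L$ pointwise and preserves $Q_0^1$. By Lemma 2.1 it multiplies $Q_0^1$ by a grouplike element $\nu\in L$. It then multiplies $Q_0^s$ by $\nu^s$, and $\nu^p=1$. Now (5) and the commutativity of $Q_0$ and $Q^0$ give
$$a\cdot b=\nu^{rs'-r's}\cdot b\cdot a\qquad(a\in Q_r^s,\ b\in Q_{r'}^{s'}).$$

Define $a\bullet b=\nu^{-rs'}\cdot a\cdot b$. This product is commutative by the last formula. It is associative because $\nu$ is central and $rs'$ is bilinear. It makes $Q$ a Hopf algebra, with antipode $a\mapsto\nu^{-rs}\cdot S_Q(a)$.

This Hopf algebra is a finite module over $L$, which is the function algebra of a quotient of $H$. So it is $\mathcal O(G_0)$ for a linear algebraic group $G_0$. The bigrading and $\nu$ define a flip pair on $G_0$.

By construction, $Q(\mathcal F_1)$ is $Q$ with its first grading. By the first paragraph, $Q(\mathcal F_2)$ is graded isomorphic to $Q$ with its second grading. Two applications of Proposition 3.1(2) finish the proof. ∎

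## 7. Arbitrary finite groups: proof of Theorem D

Put $Q=Q(\mathcal D)$ and $Q'=Q(\mathcal D')$. The dual algebra $Q^*$ is $kG$. The primitive idempotents of $kZ$ are the functionals $e_u$ equal to $\varepsilon$ on $A[u]$ and to zero on the other components.

Identify $d\in W$ with $\sum d(u)e_u\in kZ$. Then $E$ becomes the subgroup $GW$ of $(kG)^\times$. For $y\in G$, the element $yd$ is the functional $a\mapsto d(u)a(y)$ on $A[u]$. The definitions give
$$x(a\cdot b)=x(a)\,(x\triangleleft u)(b)\qquad(x\in E,\ a\in A[u],\ b\in Q).\tag{7}$$
Since $x$ is nonzero on each $A[u]$, this identity determines $x\triangleleft u$.

We claim that $E$ is exactly the set of $x\in Q^*$ such that
$$x(1)=1,\qquad x^n=1,\qquad x(a\cdot b)=x(a)x(b)\quad(a\in A[0],\ b\in Q).\tag{8}$$
Elements of $E$ satisfy (8). Conversely, a solution $x$ restricts on $A[0]=\mathcal O(G/Z)$ to evaluation at a coset $yZ$. Taking $a$ to be the indicator function of that coset shows that $x$ is supported on it. So $x=yd$ with $d=\sum d(u)e_u\in kZ$. The other two conditions give $d(0)=1$ and $d^n=1$. This proves the claim.

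Let $F:Q\to Q'$ be a Hopf isomorphism, with $\phi$ as in Lemma 2.3. By (8), the transpose $F^*$ restricts to an isomorphism $\Phi:E'\to E$. Since $F^*(e'_{\phi(u)})=e_u$, we have $\Phi(d)=d\phi$. Equation (7) gives the equivariance condition. Moreover $\Phi$ determines $F$, because $E'$ spans $kG'$.

Conversely, let $(\phi,\Phi)$ be given. Extend $\Phi|_{G'}$ linearly to an algebra map $\Psi:kG'\to kG$. On $kZ'$ it agrees with the linear map $e'_{\phi(u)}\mapsto e_u$, since the two agree on $Z'\subset W'$. Hence $\Psi=\Phi$ on $W'$, and so on all of $E'$. In particular $\Psi$ is surjective. It is bijective because
$$|G'|=|E'/W'|\,|U'|=|E/W|\,|U|=|G|.$$
Its transpose is a coalgebra isomorphism $F:Q\to Q'$ with $F(A[u])=A'[\phi(u)]$.

For $x\in E'$, $a\in A[u]$ and $b\in Q$, equation (7) and equivariance give
$$x(F(a\cdot b))=\Phi(x)(a)\,(\Phi(x)\triangleleft u)(b)=x(Fa)\,(x\triangleleft\phi(u))(Fb)=x(Fa\cdot Fb).$$
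So $F$ is multiplicative, and it is a Hopf isomorphism inducing $(\phi,\Phi)$.

Finally, $E=GW$ with $W$ central, so $G$ is isoclinic to $E$. Hence $E\cong E'$ implies that $G$ and $G'$ are isoclinic. ∎

Theorem D reduces the problem to finite group theory but does not list the isomorphism classes. The general problem contains the isomorphism problem for semidirect products of finite abelian groups, since $k[V\rtimes\Gamma]$ is a graded twisting of $kV\otimes k\Gamma$.

## 8. Applications and examples

**8.1. All finite special linear groups.** Let $G=\mathrm{SL}_n(\mathbb F_q)$, and let $m>1$ be any divisor of $\gcd(n,q-1)$. Then $G$ is perfect, except when $(n,q)=(2,3)$, where $m=2$ and $H$ is the alternating group of degree 4. So (R) always holds.

By Theorem A, the isomorphism classes of twistings of $\mathcal O(G)$ by $\mathbb Z_m$ correspond bijectively to the equivalence classes of data. In [BP, Theorems 5.1 and 5.2] this was obtained for $m=2$, and for $m=\gcd(n,q-1)$ prime with $(n,q)\notin\{(2,9),(3,4)\}$.

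**8.2. The excluded case $\mathrm{SL}_3(\mathbb F_4)$.** The automorphism group is $\mathrm{PGL}_3(\mathbb F_4)\rtimes\mathbb Z_2^2$ [Di]. The second factor is generated by the Frobenius map and the inverse transpose, and both of these invert the centre.

An action of $\mathbb Z_3$ is therefore given by $t\in\mathrm{PGL}_3(\mathbb F_4)$ with $t^3=1$. Equivalence is generated by conjugation, $t\mapsto t^{\mathsf T}$, and $t\mapsto\bar t^{-1}$. Let $\xi$ generate $\mathbb F_4^\times$. There are six conjugacy classes of such $t$, represented by
$$1,\qquad \operatorname{diag}(1,1,\xi),\qquad \operatorname{diag}(1,1,\xi^2),\qquad \operatorname{diag}(1,\xi,\xi^2),$$
and the companion matrices of $X^3-\xi$ and $X^3-\xi^2$. Both operations fix each class. Hence there are exactly six twistings by $\mathbb Z_3$ up to isomorphism, including $\mathcal O(G)$ itself.

The second and third representatives are inverse to each other, so their data are weakly equivalent. Weak equivalence therefore cannot replace equivalence in Theorem A.

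**8.3. Failure of Theorem A(1) without (R), on a single group.** Let $H=\mathbb Z_5\rtimes\mathbb Z_4$ be the Frobenius group. Let $\theta$ be conjugation by an involution, and let $\psi$ be a character of order 4. Take $G=H\times\mu_2$, with $\mathbb Z_2$ acting by $\theta\times\mathrm{id}$, and let $y:G\to\mu_2$ be the projection.

Deform by $c(g,g)=\psi^2$. The element $y'=\psi y$ satisfies $y'*y'=1$ and $\beta_g(y')=\psi^2y'$. So $\mathcal D_c$ is equivalent to the datum on the same group $G$ given by
$$(x,t)\mapsto(\theta(x),\psi(x)^2t).$$
This automorphism is not inner, whereas $\theta\times\mathrm{id}$ is. The two data are thus inequivalent, but their twistings are isomorphic. Here $Z(G)=\mu_2$ and $H^2(H,k^\times)=1$.

**8.4. Isomorphism does not imply weak equivalence.** Let $G_0=\mu_2\times\mathbf Q_8\times\mu_2$, where $\mathbf Q_8$ is the quaternion group. Take the central subgroup $\mu_2\times Z(\mathbf Q_8)\times1$, and let $\nu$ be the last projection.

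The resulting flip pair consists of two faithful actions on the same group. Their twistings are isomorphic, of dimension 32, and neither commutative nor cocommutative. The two quotient groups are $\mathbf Q_8\times\mathbb Z_2$ and $\mathbb Z_2^4$, so the actions are not weakly equivalent. This answers the question raised before [BP, Lemma 2.13] in the negative.
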